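\documentclass[10pt,journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\step}[2]{\stackrel{(\mathrm{#1})}{#2}}

\title{Multi-Way Relay Networks with an Orthogonal Uplink:\\
A Short Proof of the Joint Source-Channel Coding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timo, Lechner, Ong and Johnson determined when correlated sources can be exchanged losslessly through a relay with an orthogonal uplink and a broadcast downlink. We give a short, self-contained proof of their theorem. Every receiver decodes by maximum a posteriori probability, and one bound, obtained from Markov's inequality, covers every link. The uplink and downlink conditions of the theorem come from the two terms of this bound. The argument needs no typical sets, no decoding lists and no earlier coding theorem, and it gives exponentially small error probability. One cut-set lemma yields both halves of the converse.
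\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{onsider} $L$ nodes that each observe one component of a correlated source and wish to learn all the others. Each node reaches a relay over its own noisy channel, and the relay answers over a broadcast channel.

Wyner, Wolf and Willems~\cite{WWW} studied this exchange over noiseless links. Tuncel~\cite{Tuncel} solved the broadcast step for a sender that holds the whole source. Timo, Lechner, Ong and Johnson~\cite{TLOJ} combined the two ideas and characterised reliable communication over the noisy network. Two things make their theorem nontrivial. The uplink may be too weak for the relay to learn the source, so Tuncel's result does not apply. Also, with three or more nodes, it can be suboptimal to deliver the nodes' compressed messages with a stand-alone channel code~\cite[App.~B]{TLOJ}.

We keep the random code of~\cite{TLOJ} and replace its decoders and its analysis. Our starting point is that a wrong source tuple can mislead a node in only two ways: it shares the true tuple's downlink codeword, or it has an independent codeword. Its mean likelihood is therefore a sum of two explicit terms, and Markov's inequality does the rest. The same calculation, with the first term absent, handles the uplink.

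\medskip
\emph{Paper Outline:}
\begin{itemize}
\item {\bf Section~\ref{Sec:JSCC}:} We state the problem and the theorem, and we relate our proof to earlier work.
\item {\bf Appendix~\ref{App:Proof}:} We prove achievability and the converse in full.
\end{itemize}

\medskip
\emph{Notation:} Alphabets are finite and logarithms are to base two. Boldface denotes strings of length $n$, and a pmf or channel law applied to strings means its $n$-fold product. For $S\subseteq\{1,\ldots,L\}$, we write $S^c$ for the complement, $W_S\triangleq(W_l)_{l\in S}$ and $r_S\triangleq\sum_{l\in S}r_l$. We abbreviate $\{k\}^c$ to ${\sim}k$. The mutual information across a channel $q$ with input pmf $P$ is $I(P,q)$. For a random variable $A\geq0$, let
\[
\langle A\rangle\triangleq\E\min\{1,A\}.
\]
This quantity is monotone in $A$, and $\langle A+A'\rangle\leq\langle A\rangle+\langle A'\rangle$.

\section{Joint Source-Channel Coding}\label{Sec:JSCC}

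\subsection{Setup}

Fix $L\geq2$. The source $\bm W=(\bm W_1,\ldots,\bm W_L)$ consists of $n$ independent copies of a tuple $W=(W_1,\ldots,W_L)$ with pmf $p$ on $\set W$. We also write $p$ for its marginal and conditional pmfs. Node~$l$ observes $\bm W_l$.

The uplink from Node~$l$ is a discrete memoryless channel (DMC) $q_l$ with input $X_l$, output $Y_{0l}$ and capacity $C_l\triangleq\max_PI(P,q_l)$. The downlink is a discrete memoryless broadcast channel with input $X_0$ and outputs $Y_1,\ldots,Y_L$. Its marginal law at Node~$k$ is $d_k$. The noises in these $L+1$ channels are independent of one another and of the source.

A \emph{joint source-channel (JSC) code} of blocklength $n$ consists of maps $\phi_l$, $\psi_0$ and $\psi_k$, which give the uplink inputs, the downlink input and the estimate of $\bm W$ at each node:
\[
\bm X_l=\phi_l(\bm W_l),\qquad
\bm X_0=\psi_0(\bm Y_{01},\ldots,\bm Y_{0L}),\qquad
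\hat{\bm W}^{(k)}=\psi_k(\bm W_k,\bm Y_k).
\]
Its error probability is $P_{\rm e}\triangleq\P[\hat{\bm W}^{(k)}\neq\bm W\text{ for some }k]$.

\medskip
\begin{definition}
Reliable communication is \emph{achievable} if, for every $\epsilon>0$, some JSC code has $P_{\rm e}\leq\epsilon$.
\end{definition}

\subsection{Main Result}

The following is \cite[Thm.~1]{TLOJ}. Appendix~\ref{App:Proof} contains the new proof.

\medskip
\begin{theorem}\label{Thm:JSCC}
Suppose that
\begin{subequations}\label{Eqn:Cond}
\begin{equation}\label{Eqn:Up}
H(W_S|W_{S^c})<\sum_{l\in S}C_l
\quad\text{for every nonempty strict subset $S$ of $\{1,\ldots,L\}$,}
\end{equation}
and that some pmf $P_0$ for $X_0$ satisfies
\begin{equation}\label{Eqn:Down}
H(W_{\sim k}|W_k)<I(P_0,d_k)\quad\text{for every }k\in\{1,\ldots,L\}.
\end{equation}
\end{subequations}
Then reliable communication is achievable. Conversely, if it is achievable, then both~\eqref{Eqn:Up} and~\eqref{Eqn:Down} hold with $\leq$ in place of $<$, for some $P_0$.
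\end{theorem}

\subsection{Remarks}

\emph{Blocklength:} Under~\eqref{Eqn:Cond} we obtain codes of every length $n$ with $P_{\rm e}\leq K\gamma^n$, where $K$ and $\gamma<1$ do not depend on $n$. The converse applies to codes of any length.

\medskip
\emph{The Original Proof:} In~\cite{TLOJ}, a node lists the bin tuples that contain exactly one source tuple typical with its own observation. It then searches the list with a second typicality test. The analysis uses two typicality parameters, a conditional typicality lemma and four kinds of error event. It is carried out for noiseless uplinks, and the channel coding theorem is invoked afterwards. Lemma~\ref{Lem:Hop} below, with the two-line Lemma~\ref{Lem:Decay}, replaces all of this. The relay's ignorance of the source, which \cite{TLOJ} identifies as the main obstacle, costs one additive term in that lemma.

\medskip
\emph{Origins of the Method:} Random binning goes back to Slepian and Wolf~\cite{SW} and Cover~\cite{Cover}. Giving every bin tuple its own downlink codeword is the idea of~\cite{TLOJ}, after~\cite{WWW,Tuncel}. Applying Markov's inequality to likelihood ratios is classical; see Gallager~\cite[Sec.~5.6 and Prob.~5.16]{Gallager}, and the weakening in~\cite{MG} of the random-coding union bound~\cite{PPV}. Similar one-shot bounds follow from other decoders in~\cite{YAG,LA}.

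The work closest to Lemma~\ref{Lem:Hop} is Merhav's~\cite{Merhav}. He considers maximum a posteriori (MAP) decoding of a binned and then channel-coded source with side information, and he finds the exact ensemble exponent by the method of types. Chen, Effros and Kostina~\cite{CEK} bound the error of maximum likelihood Slepian-Wolf decoding by a sum over subsets, as we do in~\eqref{Eqn:DownBound}. Our contribution is to reduce the whole network to one elementary bound, valid for any random labelling. The converse is the usual cut-set argument, as in~\cite{TLOJ}, arranged so that it is made only once.

\medskip
\emph{General Networks:} Achievability theorems for much broader classes of relay networks are given by Yassaee and Aref~\cite{YA} and by Liu and Li~\cite{LL}. They involve auxiliary random variables and, respectively, compress-and-forward coding and a refinement of the Poisson matching lemma. None of this is needed here.

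\appendices

\section{Proof of Theorem~\ref{Thm:JSCC}}\label{App:Proof}

\subsection{Proof of Theorem~\ref{Thm:JSCC} (Achievability)}

\subsubsection{Proof Outline}

We first bound the error for one hop, over which a random label of a message is sent. We apply the bound at the relay, where the message is a bin index and is its own label. We then apply it at each node, where the message is the source tuple and its label is the tuple of bin indices.

\medskip
\subsubsection{Preliminaries}

Fix a DMC $q$ and an input pmf $P$, and let $Q$ be the resulting output pmf. Take three independent objects:
\begin{itemize}
\item a message $U$ and side information $V$, with conditional pmf $\pi(u|v)$;
\item a random map $g$ from messages to a finite set of labels, with collision probabilities $c(u,u')\triangleq\P[g(u)=g(u')]$;
\item a codeword $\bm x(b)$ for each label $b$, with all symbols drawn i.i.d.\ from $P$.
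\end{itemize}
The word $\bm X=\bm x(g(U))$ is sent over $q$ and $\bm Y$ is received. The decoder knows $V$, $g$ and the codebook. It outputs any $\hat U$ that maximises the score
\[
s(u)\triangleq\pi(u|V)\,q\big(\bm Y\big|\bm x(g(u))\big).
\]

\begin{lemma}\label{Lem:Hop}
The pair $(\bm X,\bm Y)$ is i.i.d.\ with law $P(x)q(y|x)$ and is independent of $(U,V)$. With $\Lambda\triangleq Q(\bm Y)/q(\bm Y|\bm X)$,
\begin{equation}\label{Eqn:Hop}
\P[\hat U\neq U]\leq
\bigg\langle\sum_{u\neq U}\frac{\pi(u|V)}{\pi(U|V)}\,\big(c(u,U)+\Lambda\big)\bigg\rangle .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Given any value of $(U,V,g)$, the pair $(\bm X,\bm Y)$ has the stated law, and the codewords with labels other than $g(U)$ are independent of it. In particular, conditioning on $T\triangleq(U,V,\bm X,\bm Y)$ does not change the law of $g$. So, given $T$, a message $u\neq U$ has the label $g(U)$, and hence the codeword $\bm X$, with probability $c(u,U)$. Otherwise its codeword is a fresh i.i.d.\ word, whose mean likelihood is $\sum_{\bm x}P(\bm x)q(\bm Y|\bm x)=Q(\bm Y)$. Thus
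\[
\E[s(u)\,|\,T]\leq\pi(u|V)\big(c(u,U)\,q(\bm Y|\bm X)+Q(\bm Y)\big).
\]
An error requires $\sum_{u\neq U}s(u)\geq s(U)$, and $s(U)=\pi(U|V)q(\bm Y|\bm X)$ is an almost surely positive function of $T$. By Markov's inequality, $\P[\hat U\neq U\,|\,T]$ is at most the sum in~\eqref{Eqn:Hop}. It is also at most one. Average over $T$.
\end{IEEEproof}

\medskip
\begin{lemma}\label{Lem:Decay}
Let $Z_1,Z_2,\ldots$ be i.i.d.\ and positive, with finitely many values and $\E\log Z_1<0$. Then there is a $\gamma<1$ such that $\langle Z_1\cdots Z_n\rangle\leq\gamma^n$ for all $n$.
\end{lemma}

\begin{IEEEproof}
At $\rho=0$, the function $\rho\mapsto\E Z_1^\rho$ has value one and slope $\E\ln Z_1<0$. Hence $\gamma\triangleq\E Z_1^\rho<1$ for some $\rho\in(0,1]$. Now use $\min\{1,a\}\leq a^\rho$ and independence.
\end{IEEEproof}

\medskip
\subsubsection{Code Construction}

By~\eqref{Eqn:Up}, we can choose rates $0<r_l<C_l$ with $H(W_S|W_{S^c})<r_S$ for every nonempty strict subset $S$. Let $M_l\triangleq\lceil2^{nr_l}\rceil$. Draw all of the following independently:
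\begin{itemize}
\item for each $l$ and each string $\bm w_l$, a uniform bin index $f_l(\bm w_l)\in\{1,\ldots,M_l\}$;
\item for each $l$ and each index $b_l$, a word $\bm x_l(b_l)$, i.i.d.\ from a pmf that attains $C_l$;
\item for each tuple $b=(b_1,\ldots,b_L)$, a word $\bm x_0(b)$, i.i.d.\ from $P_0$.
\end{itemize}
Write $f(\bm w)\triangleq(f_1(\bm w_1),\ldots,f_L(\bm w_L))$ and $B=(B_1,\ldots,B_L)\triangleq f(\bm W)$. Node~$l$ transmits $\bm x_l(B_l)$.

\medskip
\subsubsection{Decoding}

For each $l$, the relay finds an index $\hat B_l$ that maximises $q_l(\bm Y_{0l}|\bm x_l(b_l))$ over $b_l$. It broadcasts $\bm x_0(\hat B_1,\ldots,\hat B_L)$. Node~$k$ outputs a tuple $\bm w$ that maximises
\[
p(\bm w|\bm W_k)\,d_k\big(\bm Y_k\big|\bm x_0(f(\bm w))\big),
\]
where $p(\bm w|\bm W_k)=0$ unless $\bm w_k=\bm W_k$. Ties are broken by a fixed rule.

\medskip
\subsubsection{Error Analysis}

All probabilities are averaged over the random code. Alongside the real system, run an \emph{ideal} one with the same source, code and channel noise, in which the relay broadcasts $\bm x_0(B)$. The two systems agree unless the relay errs. The mean error probability therefore satisfies
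\begin{equation}\label{Eqn:Split}
\bar P_{\rm e}\leq\sum_l\P[\hat B_l\neq B_l]
+\sum_k\P_{\rm ideal}[\hat{\bm W}^{(k)}\neq\bm W].
\end{equation}
Let $\Lambda_l$ and $\Lambda'_k$ denote the ratio $\Lambda$ of Lemma~\ref{Lem:Hop} for the $l$-th uplink and for the ideal downlink to Node~$k$, respectively.

\emph{At the relay.} The index $B_l$ is uniform and independent of the uplink codebook. Apply Lemma~\ref{Lem:Hop} with $U=B_l$, with $V$ constant and with $g$ the identity. There are no collisions, and the sum has $M_l-1\leq2^{nr_l}$ terms, so
\begin{equation}\label{Eqn:UpBound}
\P[\hat B_l\neq B_l]\leq\big\langle2^{nr_l}\Lambda_l\big\rangle .
\end{equation}

\emph{At Node $k$.} Apply Lemma~\ref{Lem:Hop} with $U=\bm W$, $V=\bm W_k$ and $g=f$. Only tuples $\bm w\neq\bm W$ with $\bm w_k=\bm W_k$ contribute to~\eqref{Eqn:Hop}. Group them by the nonempty set $S=\{l:\bm w_l\neq\bm W_l\}\subseteq{\sim}k$. Within one group,
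\[
c(\bm w,\bm W)=\prod_{l\in S}\frac1{M_l}\leq2^{-nr_S}
\qquad\text{and}\qquad
\sum_{\bm w}\frac{p(\bm w|\bm W_k)}{p(\bm W|\bm W_k)}
\leq\frac{p(\bm W_{S^c})}{p(\bm W)}
=\frac1{p(\bm W_S|\bm W_{S^c})},
\]
because every tuple in the group agrees with $\bm W$ on $S^c$. This bounds the collision terms. The coefficients of $\Lambda'_k$, over all groups, add up to at most $1/p(\bm W|\bm W_k)=1/p(\bm W_{\sim k}|\bm W_k)$. Hence
\begin{equation}\label{Eqn:DownBound}
\P_{\rm ideal}[\hat{\bm W}^{(k)}\neq\bm W]\leq
\sum_{\emptyset\neq S\subseteq{\sim}k}
\bigg\langle\frac{2^{-nr_S}}{p(\bm W_S|\bm W_{S^c})}\bigg\rangle
+\bigg\langle\frac{\Lambda'_k}{p(\bm W_{\sim k}|\bm W_k)}\bigg\rangle .
\end{equation}

Each of the three kinds of bracketed quantity in~\eqref{Eqn:UpBound} and~\eqref{Eqn:DownBound} is a product of $n$ i.i.d.\ positive factors. The mean logarithm of one factor is, respectively,
\[
r_l-C_l,\qquad H(W_S|W_{S^c})-r_S,\qquad H(W_{\sim k}|W_k)-I(P_0,d_k).
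\]
The first two are negative by the choice of rates; note that $S$ is a strict subset because it omits $k$. The third is negative by~\eqref{Eqn:Down}. The number of terms does not depend on $n$, so Lemma~\ref{Lem:Decay} and~\eqref{Eqn:Split} give $\bar P_{\rm e}\leq K\gamma^n$ with $\gamma<1$. Some code in the ensemble does at least as well as the average. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{Thm:JSCC} (Converse)}

We use Fano's inequality, data processing, and the concavity and continuity of $I(P,q)$ in $P$; see~\cite[Ch.~2]{CT}. We also use the fact that, for channels acting independently on possibly dependent inputs,
\begin{equation}\label{Eqn:Parallel}
I(X_1,\ldots,X_m;Y_1,\ldots,Y_m)\leq\sum_jI(X_j;Y_j).
\end{equation}
Indeed, the joint output entropy is at most $\sum_jH(Y_j)$, and the output entropy given the inputs equals $\sum_jH(Y_j|X_j)$.

For $0<\epsilon\leq1/2$, let $\kappa(\epsilon)\triangleq h(\epsilon)+\epsilon\log|\set W|$, where $h$ is the binary entropy function.

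\medskip
\begin{lemma}\label{Lem:Cut}
Let $\bm Y$ be the output of a DMC $q$ with input $\bm X$, where $\bm W\to\bm X\to\bm Y$ is a Markov chain. Suppose that $\bm W_S$ can be estimated from $(\bm W_{S^c},\bm Y)$, possibly using independent randomness, with error probability at most $\epsilon\leq1/2$. Then
\[
H(W_S|W_{S^c})\leq I(\bar P,q)+\kappa(\epsilon),
\]
where $\bar P$ is the average of the pmfs of the $n$ symbols of $\bm X$.
\end{lemma}

\begin{IEEEproof}
We have
\[
nH(W_S|W_{S^c})-n\kappa(\epsilon)
\step{a}{\leq}I(\bm W_S;\bm Y|\bm W_{S^c})
\step{b}{\leq}I(\bm X;\bm Y)
\step{c}{\leq}nI(\bar P,q).
\]
Step (a) is Fano's inequality for an i.i.d.\ source. Step (b) is the chain rule and data processing. Step (c) is~\eqref{Eqn:Parallel} across the $n$ channel uses, followed by concavity.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{Thm:JSCC} (Converse)]
Take a JSC code with $P_{\rm e}\leq\epsilon\leq1/2$.

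Let $S$ be a nonempty strict subset, and pick $k\notin S$. An observer who holds $\bm W_{S^c}$ and $(\bm Y_{0l})_{l\in S}$ can simulate the other uplinks, the relay, the downlink and Node~$k$. This observer recovers $\bm W_S$ with error probability at most $\epsilon$. Apply Lemma~\ref{Lem:Cut} to the product channel $\prod_{l\in S}q_l$, and then use~\eqref{Eqn:Parallel} across $l\in S$:
\begin{equation}\label{Eqn:ConvUp}
H(W_S|W_{S^c})\leq\sum_{l\in S}C_l+\kappa(\epsilon).
\end{equation}

Next, Node~$k$ recovers $\bm W_{\sim k}$ from $(\bm W_k,\bm Y_k)$. Lemma~\ref{Lem:Cut}, with $S={\sim}k$ and the channel $d_k$, gives
\begin{equation}\label{Eqn:ConvDown}
H(W_{\sim k}|W_k)\leq I(\bar P_\epsilon,d_k)+\kappa(\epsilon).
\end{equation}
Here $\bar P_\epsilon$ is the average pmf of the relay's symbols, which is the same for every $k$.

By compactness of the probability simplex, $\bar P_\epsilon$ converges to some pmf $P_0$ along a sequence $\epsilon\to0$. Since $\kappa(\epsilon)\to0$, the limits of~\eqref{Eqn:ConvUp} and~\eqref{Eqn:ConvDown} are the non-strict forms of~\eqref{Eqn:Up} and~\eqref{Eqn:Down}.
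\end{IEEEproof}

\end{document}
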